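\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\setlist[enumerate,2]{label=\textup{(\roman*)}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{introdefn}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\oP}{\overline{P}}

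\title[Finite Generation and the Hilbert Basis Theorem]{Levelwise Finite Generation and the Hilbert Basis Theorem for Tambara Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that free polynomial Tambara functors are levelwise finitely generated for every finite group, with explicit generators and a degree bound. We then determine exactly when a level of a free bi-incomplete Tambara functor is finitely generated, and exactly which bi-incomplete Tambara functors satisfy the Hilbert Basis Theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G$ be a finite group. A $G$-Tambara functor $T$ assigns a commutative ring $T(G/L)$, its \textit{level} at $L$, to each subgroup $L\leq G$, and links these rings by restrictions, conjugations, transfers and norms \cite{Tambara}. The role of polynomial rings is played by the free functors $\A[X]$, one for each finite $G$-set $X$ \cite{BH18}. To apply Noetherian commutative algebra to their quotients, one needs the rings $\A[X](G/L)$ to be finitely generated. Following Sun \cite{Sun}, we call $G$ \textit{Tambara finite} if this holds for all $X$ and $L$.

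Finite generation is known for $L=e$ by work of Brun \cite{Brun}, and for $X=G/G$ by work of Schuchardt, Spitz and Wisdom \cite{SSW}. Chan, Mehrle, Quigley, Spitz and Van Niel \cite{CMQSV} treated $G=C_p$. The strongest result we know of is Sun's theorem that $G$ is Tambara finite when all its subgroups are normal \cite[Theorem A]{Sun}.

Sun expected every finite group to be Tambara finite. The analogous statement for Green functors is false, and Sun asked which indexing systems supply enough norms to make it true. A further question in \cite{Sun} is whether the norm functors preserve levelwise Noetherianity or relative finite-dimensionality. We settle all three problems.

\subsection{Main Results}

The ring $\A[X](G/L)$ is graded by polynomial degree, and each graded piece has finite rank. Our first result bounds the degrees of its generators.

\begin{introthm}[Theorem \ref{thm:complete}]\label{A}
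Every finite group $G$ is Tambara finite. More precisely, let $X$ be a finite $G$-set and $L\leq G$. Let $d$ be the maximum, over $K\leq L$, of the number of isomorphism classes of transitive $K$-sets over $X$. Then $\A[X](G/L)$ has Krull dimension $d+1$ and is generated in degrees at most
\[
\max\{\,|L|,\ d(|L|-1)\,\}.
\]
\end{introthm}

The bound has the same shape as Symonds' bound for polynomial invariants \cite{Symonds}. For fixed $G$ it is $O(|X|)$. This order of growth is optimal for every $G\neq e$ (Proposition \ref{prop:lower}), although we do not determine the best constant.

Next we allow both transfers and norms to be missing, as in the bi-incomplete Tambara functors of Blumberg and Hill \cite{BH21}. Write $K\leq_a L$ when the transfer $\Tr_K^L$ is available, and $K\leq_m L$ when the norm $\Nm_K^L$ is.

\begin{introdefn}[Definition \ref{def:step}]
A \textit{prime step} in $L$ is a pair of subgroups $K\lhd P\leq L$ with $K\leq_a L$ and $[P:K]$ prime. It is \textit{normed} if $K\leq_m P\leq_a L$.
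\end{introdefn}

\begin{introthm}[Corollary \ref{cor:classification}]\label{B}
For a compatible pair of indexing systems, the free bi-incomplete Tambara functors are all levelwise finitely generated iff every prime step in every subgroup of $G$ is normed.

In particular, when all transfers are present, this holds iff the norm $\Nm_K^P$ is available whenever $K$ is normal of prime index in $P$.
\end{introthm}

So, in the presence of all transfers, finite generation requires the full set of norms precisely when $G$ is nilpotent. Theorem \ref{B} follows from a finer statement, Theorem \ref{thm:level}, which decides finite generation for each individual ring $\A[X](G/L)$.

A Tambara functor is \textit{Noetherian} if its ideals satisfy the ascending chain condition, and \textit{relatively finite-dimensional} \cite{CW} if its restrictions are finite ring maps. For Tambara finite groups, the implication (c)$\Rightarrow$(b) below is the weak Hilbert Basis Theorem of \cite[Theorem C]{Sun}, which extends a result of \cite{CMQSV}. We remove the hypothesis on the group and show that the hypotheses on $T$ are necessary.

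\begin{introthm}[Hilbert Basis Theorem, Theorem \ref{thm:hilbert}]\label{C}
For any finite group $G$ and any $G$-Tambara functor $T$, the following are equivalent.
\begin{enumerate}
\item $T[X]$ is Noetherian for every finite $G$-set $X$.
\item $T[X]$ is levelwise Noetherian for every finite $G$-set $X$.
\item $T$ is levelwise Noetherian and relatively finite-dimensional.
\end{enumerate}
\end{introthm}

Theorem \ref{thm:hilbert} gives such a characterization for every compatible pair of indexing systems, and thus also for Green functors. Each prime step that is not normed contributes one explicit obstruction ring, which has to vanish. For every $G\neq e$ there is a Tambara functor $T$ whose levels are fields but for which $T[G/e]$ is not Noetherian (Example \ref{ex:field}).

Finally, let $n_H^G$ be the left adjoint of restriction from $G$-Tambara functors to $H$-Tambara functors.

\begin{introthm}[Corollary \ref{cor:norm}, Theorem \ref{thm:norm}]\label{D}
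The functor $n_H^G$ preserves levelwise finite generation for all finite groups $H\leq G$. If $H\neq G$, it preserves neither levelwise Noetherianity nor relative finite-dimensionality.
\end{introthm}

The proofs follow the plan of Noether's finiteness theorem for invariant rings. We map a level to its geometric fixed points, as Dress does with the marks of the Burnside ring \cite{Dress} and as in the ghost construction for $C_p$ of \cite{CMQSV}. For a free functor the targets are polynomial rings, and finite generation reduces to the integrality of these maps. When all norms exist, integrality comes from characteristic polynomials (\S\ref{sec:complete}). In general, we show that it can be tested in characteristic $p$ on the fixed loci of Weyl group elements of order $p$ (\S\ref{sec:incomplete}). This is why only prime steps matter.

\section{Review of Bi-incomplete Tambara Functors}

\subsection{Indexing Categories}

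Throughout, $G$ is a finite group, rings are commutative, and ${}^gK=gKg^{-1}$. We recall the framework of \cite[\S\S2--3]{BH21}.

Fix a compatible pair $(\Oh_a,\Oh_m)$ of indexing categories, or equivalently of indexing systems. Compatibility means that dependent products along maps in $\Oh_m$ preserve maps in $\Oh_a$. It ensures that the polynomials of finite $G$-sets
\[
\Tr_r\Nm_q\Res_s=[X\xleftarrow{s}A\xrightarrow{q}B\xrightarrow{r}Y],
\qquad q\in\Oh_m,\quad r\in\Oh_a,
\]
form a category. From now on, a \textit{Tambara functor} is a product-preserving functor from this category to sets whose values, which are automatically semirings, are rings. Ordinary Tambara functors form the \textit{complete case}, where both indexing categories contain all maps. Green functors correspond to complete $\Oh_a$ and minimal $\Oh_m$.

For $K\leq L$, write $K\leq_a L$ if $G/K\to G/L$ lies in $\Oh_a$, and $K<_aL$ if in addition $K\neq L$. Define $\leq_m$ likewise. A map $f$ lies in $\Oh_a$ iff $G_x\leq_aG_{f(x)}$ for all $x$. The relation $\leq_a$ is a conjugation-invariant partial order, and
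\[
K\leq_a L,\quad J\leq L\quad\Longrightarrow\quad K\cap J\leq_a J.
\]
The same holds for $\leq_m$. It follows that the subgroups $K\leq_aL$ are closed under intersection and $L$-conjugation. Once $L$ is fixed, each $P\leq L$ is therefore contained in a smallest subgroup $\oP\leq_aL$.

We use the double coset formula and Frobenius reciprocity freely. The exponential formula says that
\begin{equation}\label{eq:exp}
\Nm_f\Tr_r=\Tr_{r'}\Nm_{f'}\Res_\epsilon
\end{equation}
for composable $f\in\Oh_m$ and $r\in\Oh_a$, where $r'\in\Oh_a$ is the dependent product, $f'$ is the pullback of $f$ along $r'$, and $\epsilon$ is evaluation.

An \textit{ideal} of $T$ is a collection of ideals $I(G/K)\subseteq T(G/K)$ closed under restrictions, conjugations, and the available transfers and norms between levels.

\subsection{Geometric Fixed Points}

\begin{defn}
For a Tambara functor $S$ and $K\leq G$, put
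\[
\Phi^KS=S(G/K)\Big/\sum_{J<_aK}\Tr_J^K S(G/J).
\]
This is a ring with an action of $N_G(K)/K$. For $K\leq L$, let $\phi_K^L\colon S(G/L)\to\Phi^KS$ be restriction followed by the quotient map.
\end{defn}

For $J\leq_aL$, the double coset formula gives
\begin{equation}\label{eq:mark}
\phi_K^L(\Tr_J^Ly)=\sum_{gJ\in(L/J)^K}\phi_K^{{}^gJ}(c_gy),
\end{equation}
since all other terms are transfers from proper subgroups of $K$. Let $W=N_L(K)/K$ and $\mathrm{tr}_W=\sum_{w\in W}w$. Taking $J=K$, and noting that $L$ acts trivially on $S(G/L)$, we obtain
\begin{equation}\label{eq:sandwich}
\mathrm{tr}_W(\Phi^KS)\subseteq\phi_K^L(S(G/L))\subseteq(\Phi^KS)^W
\qquad(K\leq_aL).
\end{equation}
By Frobenius reciprocity, there is also an exact sequence of $S(G/L)$-modules
\begin{equation}\label{eq:exact}
\bigoplus_{J<_aK}S(G/J)\xrightarrow{\ \Tr\ }S(G/K)\longrightarrow\Phi^KS\longrightarrow0.
\end{equation}

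Sun uses induction along \eqref{eq:exact} to prove relative finite-dimensionality \cite[\S4.1]{Sun}. We run this induction over a finitely generated subring.

\begin{lem}\label{lem:devissage}
Let $k\to S(G/L)$ be a ring map. Suppose that for each $K\leq_aL$ the ring $\Phi^KS$ is of finite type over $k$ and integral over $S(G/L)$. Then $S(G/L)$ is of finite type over $k$, and $S(G/K)$ is a finite $S(G/L)$-module for each $K\leq_aL$.
\end{lem}

\begin{proof}
Choose finitely many $k$-algebra generators for each $\Phi^KS$, and a monic equation over $S(G/L)$ for each generator. Let $C\subseteq S(G/L)$ be the $k$-subalgebra generated by the coefficients of these equations. Each $\Phi^KS$ is a finite $C$-module. By \eqref{eq:exact} and induction on $|K|$, so is $S(G/K)$ for each $K\leq_aL$, including $K=L$. Since $C$ is of finite type over $k$, both claims follow.
\end{proof}

\section{Free Polynomial Tambara Functors}

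\subsection{Monomials}

The free functor $\A[X]$ is the additive group completion of the functor represented by $X$, so that $\mathrm{Hom}(\A[X],T)\cong T(X)$. We write $\A=\A[\varnothing]$.

\begin{defn}
A \textit{$K$-monomial} in $X$ is an isomorphism class of $K$-maps $E\to X$, where $E$ is a finite $K$-set whose stabilizers $H$ all satisfy $H\leq_mK$. Its \textit{degree} is $|E|$. The $K$-monomials form a monoid $M_K(X)$ under disjoint union, written multiplicatively. Let $V_K(X)$ be the set of those with $E$ transitive, and in particular nonempty.
\end{defn}

Thus $M_K(X)$ is the free commutative monoid on $V_K(X)$. An element of $V_K(X)$ is determined by a subgroup $H\leq_m K$ and a point of $X^H$, so $|V_K(X)|$ is at most $|X|$ times the number of subgroups of $K$.

We identify a monomial with the element
\[
[X\leftarrow G\times_KE\to G/K\xrightarrow{=}G/K]\in\A[X](G/K).
\]
This respects products. Restriction restricts the action on $E$, and $c_g$ conjugates the action and composes the map to $X$ with $g$.

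Splitting $B$ into orbits writes a polynomial $[X\leftarrow A\to B\to G/L]$ uniquely as a sum of polynomials with $B$ transitive. Hence $\A[X](G/L)$ has the $\Z$-basis
\begin{equation}\label{eq:basis}
\Tr_K^Lm,\qquad K\leq_aL,\quad m\in M_K(X),
\end{equation}
indexed by the $L$-conjugacy classes of pairs $(K,m)$.

\subsection{Polynomials with Coefficients}

Let $T[X]$ be the coproduct of $T$ and $\A[X]$. In the complete case this is $T\boxtimes\A[X]$, and the next lemma can be read off from the box product formula of \cite[Theorem D]{Sun}. We give a proof valid for all compatible pairs.

\begin{lem}\label{lem:presentation}
The abelian group $T[X](G/L)$ is presented by the generators
\[
\langle K,a,m\rangle=\Tr_K^L(am),\qquad K\leq_aL,\quad a\in T(G/K),\quad m\in M_K(X),
\]
subject to additivity in $a$ and the relations
\begin{align*}
\langle K,a,m\rangle&=\langle{}^gK,c_ga,c_gm\rangle&&(g\in L),\\
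\langle K,\Tr_J^Kb,m\rangle&=\langle J,b,\Res_J^Km\rangle&&(J\leq_aK).
\end{align*}
\end{lem}

\begin{proof}
Let $\mathcal E(T)$ be the group with this presentation. The relations hold in $T[X](G/L)$, so there is a natural map $\theta\colon\mathcal E(T)\to T[X](G/L)$.

Suppose first that $T=\A[Y]$, so that $T[X]=\A[Y\sqcup X]$. By \eqref{eq:basis} and the relations, $\mathcal E(T)$ is spanned by the symbols $\langle J,m',m\rangle$ with $m'\in M_J(Y)$, one for each $L$-conjugacy class of triples. Since $M_J(Y\sqcup X)=M_J(Y)\times M_J(X)$, the map $\theta$ takes this spanning family bijectively to a basis. So $\theta$ is an isomorphism.

Tambara functors are the models of a finitary many-sorted algebraic theory. Their filtered colimits and reflexive coequalizers are therefore computed levelwise. Both the source and the target of $\theta$ preserve these colimits: the source is a cokernel of a map between direct sums of levels of $T$, and coproduct with $\A[X]$ preserves connected colimits. Every Tambara functor is a reflexive coequalizer of free ones, and every free one is a filtered colimit of functors $\A[Y]$. Hence $\theta$ is always an isomorphism.
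\end{proof}

The relations preserve $\deg m$, so each level of $T[X]$ is graded, with degree zero part the corresponding level of $T$. Restrictions, conjugations and transfers preserve degrees. Multiplication adds degrees, by the formula
\begin{equation}\label{eq:product}
\Tr_K^L(x)\Tr_J^L(y)=\sum_{g\in K\backslash L/J}
\Tr_{K\cap{}^gJ}^L\bigl(\Res^K_{K\cap{}^gJ}(x)\,\Res^{{}^gJ}_{K\cap{}^gJ}(c_gy)\bigr).
\end{equation}
In the complete case this is the numerical grading of \cite{Sun}.

\begin{cor}\label{cor:phi}
The ring $\Phi^K(T[X])$ is the polynomial ring $(\Phi^KT)[V_K(X)]$, on which $N_G(K)/K$ acts through its actions on the coefficients and on the set of variables. In particular, $\Phi^K\A[X]=\Z[V_K(X)]$.
\end{cor}

\begin{proof}
Take $L=K$ in Lemma \ref{lem:presentation}. The proper transfers span the same subgroup as the symbols $\langle J,a,m\rangle$ with $J\neq K$. Killing these leaves one copy of $\Phi^KT$ for each $m\in M_K(X)$. Finally, $\Phi^K\A=\Z$ by \eqref{eq:basis}.
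\end{proof}

\section{Finite Generation for All Finite Groups}\label{sec:complete}

In this section we work in the complete case and fix $X$ and $L$.

\subsection{Explicit Generators}

Restriction maps of complete Tambara functors are known to be integral; see \cite{Tambara,SSW}. We need explicit integral equations for the variables.

Let $K\leq L$ and $v=(E\to X)\in V_K(X)$. Extend $v$ to an $L$-map $L\times_KE\to X$, and let $\pi\colon L\times_KE\to L/K$ be the projection. A subset $\sigma\subseteq L/K$ with setwise stabilizer $L_\sigma$ determines an $L_\sigma$-monomial $m_\sigma=(\pi^{-1}\sigma\to X)$, and $c_gm_\sigma=m_{g\sigma}$ for $g\in L$. For $0\leq j\leq[L:K]$, set
\[
e_j(K,v)=\sum_\sigma\Tr_{L_\sigma}^Lm_\sigma\in\A[X](G/L),
\]
where $\sigma$ runs over representatives of the $L$-orbits of $j$-element subsets of $L/K$. This element is homogeneous of degree $j\deg v\leq|L|$, and $e_0(K,v)=1$.

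\begin{lem}\label{lem:charpoly}
Let $n=[L:K]$. Then $-v\in\Z[V_K(X)]$ is a root of the monic polynomial $\sum_{j=0}^n\phi_K^L(e_j(K,v))\,t^{n-j}$.
\end{lem}

\begin{proof}
By \eqref{eq:mark}, $\phi_K^L(e_j(K,v))$ is the sum of the monomials $\Res_K^{L_\sigma}m_\sigma$ over all $K$-stable $j$-element subsets $\sigma\subseteq L/K$. Such a subset is a union of $K$-orbits, so the polynomial equals
\[
\prod_{O}\bigl(t^{|O|}+\Res_K^{L_O}m_O\bigr),
\]
where $O$ runs over the $K$-orbits in $L/K$. The orbit $\{eK\}$ contributes the factor $t+v$.
\end{proof}

Call $m\in M_K(X)$ \textit{reduced} if each variable occurs in it with exponent less than $[L:K]$.

\begin{thm}\label{thm:complete}
The ring $\A[X](G/L)$ is generated by the finitely many elements
\[
e_j(K,v)\quad\text{and}\quad\Tr_K^Lm,
\]
where $K\leq L$, $v\in V_K(X)$, $1\leq j\leq[L:K]$, and $m\in M_K(X)$ is reduced. If $d=\max_{K\leq L}|V_K(X)|$, these elements have degree at most $\max\{|L|,d(|L|-1)\}$, and the ring has Krull dimension $d+1$.
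\end{thm}

\begin{proof}
Write $S=\A[X]$, and let $C\subseteq S(G/L)$ be the subring generated by all the $e_j(K,v)$. By Corollary \ref{cor:phi} and Lemma \ref{lem:charpoly}, the reduced $K$-monomials span $\Phi^KS$ over $C$. By \eqref{eq:exact} and induction on $|K|$, the $C$-module $S(G/K)$ is spanned by the elements $\Tr_J^Km$ with $J\leq K$ and $m\in M_J(X)$ reduced. The case $K=L$ is the first claim. Each variable in $V_K(X)$ has degree at most $|K|$, so a reduced $K$-monomial has degree at most
\[
|V_K(X)|\,([L:K]-1)\,|K|\leq d(|L|-1).
\]

We have also shown that the ring map
\[
(\phi_K^L)_K\colon S(G/L)\longrightarrow\prod_{K\leq L}\Z[V_K(X)]
\]
is finite. Its target has dimension $d+1$, so it remains to see that it is injective. Expand a nonzero element $x$ in the basis \eqref{eq:basis}, and let $K$ have maximal order among the subgroups that occur. By \eqref{eq:mark}, $\phi_K^L(x)$ is a nontrivial integer combination of elements $\mathrm{tr}_W(m)$, where $W=N_L(K)/K$ and the monomials $m$ lie in distinct $W$-orbits. Hence $\phi_K^L(x)\neq0$.
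\end{proof}

\begin{cor}\label{cor:fp}
A complete Tambara functor is finitely generated iff it is levelwise finitely generated iff it is finitely presented.
\end{cor}

\begin{proof}
Ring generators for the levels generate the functor. Conversely, every quotient of $\A[X]$ is levelwise finitely generated. The kernel of the quotient map is finitely generated because $\A[X]$ is levelwise Noetherian.
\end{proof}

\subsection{A Lower Bound}

Degrees of generators must grow linearly with $|X|$. The argument is modeled on the lower bounds for modular vector invariants of Richman \cite{Richman} and Fleischmann \cite{Fleischmann}.

\begin{prop}\label{prop:lower}
Suppose that $L$ is a nontrivial $p$-group acting freely on $X\neq\varnothing$. Then $\A[X](G/L)$ is not generated in degrees less than $|X|(1-1/|L|)$.
\end{prop}

\begin{proof}
Let $X_1,\dots,X_n$ be the $L$-orbits in $X$. Give $\Tr_K^L(f\colon E\to X)$ the multidegree $(|f^{-1}X_i|)_i$. This is a ring grading by \eqref{eq:product}. Since $K$ acts freely on $E$, each entry is divisible by $|K|$.

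Put $\delta=(|L|-1,\dots,|L|-1)$. Let $\lambda\colon\A[X](G/L)\to\F_p$ be the additive map that sends basis elements of multidegree $\delta$ to $1$ and all other basis elements to $0$. Basis elements of multidegree $\delta$ exist, with $K=e$.

Let $b=\Tr_K^Lm$ and $b'=\Tr_J^Lm'$ have positive degrees, and multidegrees adding up to $\delta$. Since $p\nmid|L|-1$, one of the two subgroups is trivial, say $K=e$. Also $J\neq L$, since the multidegree of $b'$ has a nonzero entry smaller than $|L|$. By \eqref{eq:product}, $bb'$ is a sum of $[L:J]$ basis elements of multidegree $\delta$, so $\lambda(bb')=0$.

Thus $\lambda$ kills the square of the ideal of positive-degree elements, yet is nonzero in degree $n(|L|-1)$. That degree is therefore not generated by lower ones.
\end{proof}

\section{Extension to Bi-incomplete Tambara Functors}\label{sec:incomplete}

We return to an arbitrary compatible pair $(\Oh_a,\Oh_m)$. The elements $e_j(K,v)$ need no longer exist, so integrality requires another argument.

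\subsection{A Criterion for Integrality}

\begin{defn}\label{def:step}
A \textit{prime step} in $L$ is a pair $(K,P)$ with $K\lhd P\leq L$, $K\leq_aL$, and $p=[P:K]$ prime. It is \textit{normed} if $K\leq_mP\leq_aL$. For a Tambara functor $S$, put
\[
\Psi^{K,P}S=\Phi^KS\big/\bigl(p,\ ga-a : g\in P,\ a\in\Phi^KS\bigr).
\]
\end{defn}

\begin{lem}\label{lem:psi}
For a prime step $(K,P)$ in $L$, restriction induces a ring map
\[
\psi_S\colon\Phi^{\oP}S\longrightarrow\Psi^{K,P}S.
\]
\end{lem}

\begin{proof}
Let $J<_a\oP$. By minimality of $\oP$, no $\oP$-conjugate of $J$ contains $P$. So $P/K$ acts on $(\oP/J)^K$ without fixed points, and hence freely. By \eqref{eq:mark}, $\phi_K^{\oP}(\Tr_J^{\oP}y)$ is a sum of elements $\mathrm{tr}_{P/K}(a)$. Each of these becomes $pa=0$ in $\Psi^{K,P}S$.
\end{proof}

The next lemma is a form of the standard description of the transfer variety in modular invariant theory, which goes back to Feshbach; see \cite{NS}.

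\begin{lem}\label{lem:trace}
Let a finite group $W$ act on a ring $R$, and let $\mathfrak q$ be a prime ideal containing $\mathrm{tr}_W(R)$. Then $W$ has a subgroup $C$ of prime order $p$ such that $p\in\mathfrak q$ and $ca-a\in\mathfrak q$ for all $c\in C$ and $a\in R$.
\end{lem}

\begin{proof}
Let $\pi$ be the map from $R$ to the fraction field of $R/\mathfrak q$, and let $D=\{w\in W:\pi w=\pi\}$. Then
\[
0=\sum_{w\in W}\pi w=|D|\sum_{Dw\in D\backslash W}\pi w.
\]
The ring maps in the last sum are distinct, hence linearly independent by Dedekind's lemma. So the field has prime characteristic $p$ dividing $|D|$. Take $C\leq D$ of order $p$.
\end{proof}

\begin{prop}\label{prop:criterion}
For a Tambara functor $S$ and $L\leq G$, the following are equivalent.
\begin{enumerate}
\item $\phi_K^L\colon S(G/L)\to\Phi^KS$ is integral for every $K\leq_aL$.
\item $\psi_S\colon\Phi^{\oP}S\to\Psi^{K,P}S$ is integral for every prime step $(K,P)$ in $L$.
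\end{enumerate}
\end{prop}

\begin{proof}
The composite of $\phi_K^L$ with the surjection $\Phi^KS\to\Psi^{K,P}S$ equals $\psi_S\circ\phi_{\oP}^L$. Thus (a) implies (b).

Assume (b). We prove (a) by descending induction on $|K|$. Write
\[
R=\Phi^KS,\quad W=N_L(K)/K,\quad B=\phi_K^L(S(G/L)),\quad I=\mathrm{tr}_W(R).
\]
Then $I$ is an ideal of $R^W$, and $I\subseteq B\subseteq R^W$ by \eqref{eq:sandwich}. As $R$ is integral over $R^W$, it suffices to show that each $a\in R^W$ is integral over $B$. Consider the multiplicative set
\[
\Sigma=\{f(a):f\in B[t]\text{ monic}\}\subseteq R^W.
\]
If some such $f(a)$ lies in $I$, then $af(a)\in I\subseteq B$. In that case $a$ is a root of the monic polynomial $tf(t)-af(a)\in B[t]$, as required.

Suppose instead that $\Sigma\cap I=\varnothing$. Then some prime of $R^W$ contains $I$ and misses $\Sigma$. By lying over, the same is true of some prime $\mathfrak q$ of $R$. Lemma \ref{lem:trace} gives a prime step $(K,P)$ in $L$ such that $R/\mathfrak q$ is a quotient of $\Psi^{K,P}S$. Since $\oP$ is strictly larger than $K$, the inductive hypothesis and (b) show that $\psi_S\circ\phi_{\oP}^L$ is integral. Hence $R/\mathfrak q$ is integral over $B$. This means that $\Sigma$ meets $\mathfrak q$, a contradiction.
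\end{proof}

\subsection{The Classification}

For polynomial functors the criterion becomes a finite combinatorial condition.

\begin{defn}
A finite $G$-set $X$ is \textit{extendable} along a prime step $(K,P)$ in $L$ if, for each $v\in V_K(X)$, there is $w\in V_{\oP}(X)$ such that $\Res_K^{\oP}w$ is a product of $P$-conjugates of $v$.
\end{defn}

When $\oP=P$, for instance when all transfers exist, this just says that every variable in $V_K(X)$ divides the restriction of a $P$-monomial.

\begin{lem}\label{lem:extendable}
Let $T$ be a Tambara functor and $(K,P)$ a prime step in $L$ for which $\psi_T$ is integral. Then $\psi_{T[X]}$ is integral iff $\Psi^{K,P}T=0$ or $X$ is extendable along $(K,P)$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:phi}, $\psi_{T[X]}$ is the map of polynomial rings
\[
(\Phi^{\oP}T)[V_{\oP}(X)]\longrightarrow(\Psi^{K,P}T)[V_K(X)/P]
\]
that acts by $\psi_T$ on coefficients and sends $w$ to the image of the nonconstant monomial $\Res_K^{\oP}w$. If $\Psi^{K,P}T=0$, the target is zero. If $X$ is extendable, the image contains a positive power of every variable. In both cases the map is integral.

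Now suppose that $\Psi^{K,P}T\neq0$ and that extendability fails at $v$. Set all variables of the target other than the class of $v$ equal to zero. Every $w$ then maps to zero, so the image lies in the constants of $(\Psi^{K,P}T)[v]$. The variable $v$ is not integral over these.
\end{proof}

\begin{lem}\label{lem:normed}
If a prime step $(K,P)$ in $L$ is normed, every $X$ is extendable along it. If it is not normed, $G/K$ is not extendable along it.
\end{lem}

\begin{proof}
Suppose that the step is normed, so that $\oP=P$, and let $v=(E\to X)\in V_K(X)$. By transitivity of $\leq_m$, the map $P\times_KE\to X$ lies in $V_P(X)$. Its restriction to $K$ is $\prod_{g\in P/K}c_gv$.

Conversely, suppose that $G/K$ is extendable. Let $v$ be the one-point $K$-set mapping to $eK$, and let $w=(f\colon E\to G/K)$ be as in the definition. Then $K$ acts trivially on $E$, and $f(E)\subseteq P/K$. Since $f(E)$ is nonempty and $\oP$-stable, we get $\oP=P$. Each stabilizer in $E$ contains $K$ and fixes a point of $P/K$, so it equals $K$. Hence $K\leq_mP\leq_aL$.
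\end{proof}

\begin{thm}\label{thm:level}
For any compatible pair, any finite $G$-set $X$ and any $L\leq G$, the following are equivalent.
\begin{enumerate}
\item $\A[X](G/L)$ is a finitely generated ring.
\item $\A[X](G/L)$ is a Noetherian ring.
\item $X$ is extendable along every prime step in $L$.
\end{enumerate}
\end{thm}

\begin{proof}
At each prime step, $\psi_\A$ is the surjection $\Z\to\F_p$. By Proposition \ref{prop:criterion} and Lemma \ref{lem:extendable}, condition (c) therefore holds iff $\Z[V_K(X)]$ is integral over $\A[X](G/L)$ for all $K\leq_aL$. So (c) implies (a) by Lemma \ref{lem:devissage}, and clearly (a) implies (b).

Assume (b), and let $K\leq_aL$. Put $R=\Z[V_K(X)]$ and $W=N_L(K)/K$, and let $B$ be the image of $\phi_K^L$, a Noetherian ring. By \eqref{eq:sandwich}, multiplication by $|W|$ embeds the $B$-module $R^W$ in $B$. Thus $R^W$ is finite over $B$, so $R$ is integral over $B$. This gives (c).
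\end{proof}

\begin{cor}\label{cor:classification}
The functors $\A[X]$ are all levelwise finitely generated iff every prime step in every $L\leq G$ is normed. When $\Oh_a$ is complete, this holds iff $K\leq_mP$ for all $K\lhd P\leq G$ with $[P:K]$ prime.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:level} with Lemma \ref{lem:normed}.
\end{proof}

\begin{ex}
Let $\Oh_a$ be complete. Declare $H\leq_mK$ when there is a chain $H=H_0\lhd\dots\lhd H_r=K$ with all indices prime, allowing $r=0$. This relation is transitive and stable under conjugation and intersection with subgroups, so it defines an indexing system. By Corollary \ref{cor:classification}, it is the smallest one for which all free functors are levelwise finitely generated.

This system is complete iff $G$ is nilpotent. Indeed, completeness makes every subgroup subnormal, and in a nilpotent group every subnormal chain refines to one with prime indices. For $G=S_3$ the system omits the norms from the subgroups of order two to $G$. For a nonabelian simple group it has no norm from any proper subgroup to $G$.
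\end{ex}

\begin{ex}
For Green functors, $V_K(X)=X^K$, and extendability along $(K,P)$ means $X^K=X^P$. Every cyclic subgroup is reached from $e$ by prime steps. So the level at $L$ of the free Green functor on $X$ is Noetherian iff $L$ acts trivially on $X$.
\end{ex}

\section{The Hilbert Basis Theorem}

We keep an arbitrary compatible pair. To prove that our hypotheses are necessary, we embed lattices of submodules in lattices of Tambara ideals.

\subsection{Submodules and Ideals}

\begin{lem}\label{lem:acc}
Let $S$ be a Tambara functor and $K\leq_aL$. If $S[G/K]$ is Noetherian, then $S(G/K)$ is a Noetherian $S(G/L)$-module.
\end{lem}

\begin{proof}
Put $U=S[G/K]$, and write $U_{\geq i}$ for its levelwise part of degree at least $i$. The $J$-monomials of degree one are the $J$-fixed points of $G/K$. Let $y\in U(G/K)$ be the universal element, corresponding to $eK$.

We first show that
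\begin{equation}\label{eq:normdegree}
\Nm_H^J\bigl(U_{\geq1}(G/H)\bigr)\subseteq U_{\geq2}(G/J)\qquad\text{for }H<_mJ.
\end{equation}
By collecting the terms given by Lemma \ref{lem:presentation}, we can write any $x\in U_{\geq1}(G/H)$ as $\Tr_r(a\cdot\Nm_q\Res_sy)$. Here $G/K\xleftarrow{s}A\xrightarrow{q}B\xrightarrow{r}G/H$ is a polynomial with $q$ surjective, and $a\in S(B)$. Applying \eqref{eq:exp} to $f\colon G/H\to G/J$ gives
\[
\Nm_H^Jx=\Tr_{r'}\bigl(\Nm_{f'}\Res_\epsilon(a)\cdot\Nm_{f'q'}\Res_{s'}(y)\bigr),
\]
where $q'$ is the pullback of $q$ along $\epsilon$ and $s'$ is induced by $s$. The map $q'$ is surjective, and the fibers of $f'$ have $[J:H]\geq2$ points. So every fiber of $f'q'$ has at least two points, which proves \eqref{eq:normdegree}.

For $b\in S(G/K)$, put $z_b=\Tr_K^L(by)$. Given an $S(G/L)$-submodule $N\subseteq S(G/K)$, let $D_N(G/J)$ be the span of the degree-one elements
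\begin{equation}\label{eq:span}
\Tr_H^J\bigl(a\cdot\Res_H^{{}^gL}c_gz_b\bigr),
\end{equation}
where $g\in G$, $H\leq_aJ$, $H\leq{}^gL$, $a\in S(G/H)$ and $b\in N$. By the double coset formula and Frobenius reciprocity, $D_N$ is closed under restrictions, conjugations, transfers and multiplication by $S$. Together with \eqref{eq:normdegree}, this shows that $I_N=D_N\oplus U_{\geq2}$ is an ideal of $U$. The assignment $N\mapsto I_N$ preserves inclusions, so it remains to recover $N$ from $I_N$.

Define an additive map $\rho\colon U(G/L)\to S(G/K)$ by
\[
\rho\langle J,a,m\rangle=
\begin{cases}
\Tr_{h^{-1}Jh}^K(c_{h^{-1}}a)&\text{if $m$ is a point $hK$ with $h\in L$,}\\
0&\text{otherwise.}
\end{cases}
\]
The transfer exists because $h^{-1}Jh\leq_aL$ and $h^{-1}Jh\leq K$. The value depends only on the coset $hK$, and the formula respects both relations of Lemma \ref{lem:presentation}. So $\rho$ is well defined. It kills $U_{\geq2}(G/L)$, and $\rho(z_b)=b$.

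Consider an element \eqref{eq:span} with $J=L$. If $g\in L$, it equals $\Tr_H^L(a)z_b=z_{b'}$, where $b'=\Res_K^L\Tr_H^L(a)\cdot b\in N$. If $g\notin L$, the double coset formula expands it into symbols whose monomials are points of $gL/K$, and $\rho$ kills these. Since $z_b\in I_N(G/L)$ for all $b\in N$, we conclude that $\rho(I_N(G/L))=N$.
\end{proof}

\subsection{Necessary and Sufficient Conditions}

\begin{thm}[Hilbert Basis Theorem]\label{thm:hilbert}
For any compatible pair and any Tambara functor $T$, the following are equivalent.
\begin{enumerate}
\item $T[X]$ is Noetherian for every finite $G$-set $X$.
\item $T[X]$ is levelwise Noetherian for every finite $G$-set $X$.
\item For every $L\leq G$,
\begin{enumerate}
\item $T(G/K)$ is a Noetherian $T(G/L)$-module for all $K\leq_aL$, and
\item $\Psi^{K,P}T=0$ for every prime step $(K,P)$ in $L$ that is not normed.
\end{enumerate}
\end{enumerate}
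When these hold, each $T[X](G/L)$ is of finite type over $T(G/L)$.
\end{thm}

\begin{proof}
Note first that (i) makes $\Phi^KT$ finite over $T(G/L)$ for $K\leq_aL$. By Proposition \ref{prop:criterion}, it therefore makes $\psi_T$ integral at every prime step in $L$.

Assume (c). By Lemmas \ref{lem:extendable} and \ref{lem:normed}, $\psi_{T[X]}$ is integral at every prime step in $L$. By Proposition \ref{prop:criterion}, $\Phi^K(T[X])$ is integral over $T[X](G/L)$ for all $K\leq_aL$. It is also of finite type over $T(G/L)$, by Corollary \ref{cor:phi} and (i). Lemma \ref{lem:devissage} shows that $T[X](G/L)$ is of finite type over $T(G/L)$. The latter ring is Noetherian by (i) with $K=L$. This proves (b) and the final claim.

There are only finitely many levels, so (b) implies (a).

Assume (a). Since $T[X][G/J]=T[X\sqcup G/J]$, Lemma \ref{lem:acc} shows that every $T[X]$ satisfies (i), including $T=T[\varnothing]$. By the first paragraph, $\psi_T$ and all the $\psi_{T[X]}$ are integral at every prime step. If $(K,P)$ is not normed, Lemmas \ref{lem:extendable} and \ref{lem:normed} with $X=G/K$ force $\Psi^{K,P}T=0$.
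\end{proof}

In the complete case every prime step is normed, and (i) says that $T$ is levelwise Noetherian and relatively finite-dimensional. This gives Theorem \ref{C}. For any compatible pair, (ii) is automatic when $|G|$ is invertible in $T(G/G)$.

\begin{ex}\label{ex:field}
Work in the complete case, and let $p$ be a prime dividing $|G|$. Put $F=\F_p(t_1,t_2,\dots)$. The constant Tambara functor on $F$ has $\Tr_K^L(a)=[L:K]a$ and $\Nm_K^L(a)=a^{[L:K]}$. Writing $|K|_p$ for the $p$-part of $|K|$, we see that the subfields
\[
T(G/K)=\{a^{|K|_p}:a\in F\}
\]
form a sub-Tambara functor. (For cyclic $p$-groups, functors of this shape appear in Wisdom's classification of Tambara fields \cite{Wisdom}; see also \cite[\S3]{CW}.) Each level is a field, so $T$ is Noetherian. However, $T(G/e)$ has infinite dimension over $T(G/G)$. By Lemma \ref{lem:acc}, $T[G/e]$ is not Noetherian.
\end{ex}

\section{Applications to Norm Functors}

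We work in the complete case. Sun showed in \cite[\S6]{Sun} that Tambara finiteness has the following consequence, which is now unconditional.

\begin{cor}\label{cor:norm}
For all finite groups $H\leq G$, the functor $n_H^G$ preserves levelwise finite generation.
\end{cor}

\begin{proof}
A levelwise finitely generated $H$-Tambara functor $T$ is a quotient of some $\A[Y]$. Levelwise surjections are exactly the regular epimorphisms, so the left adjoint $n_H^G$ preserves them. Thus $n_H^GT$ is a quotient of $n_H^G\A[Y]\cong\A[G\times_HY]$, and Theorem \ref{thm:complete} applies.
\end{proof}

The other two finiteness properties in Sun's question are not preserved, even when they are assumed together.

\begin{thm}\label{thm:norm}
Let $H$ be a proper subgroup of $G$. There is a levelwise Noetherian, relatively finite-dimensional $H$-Tambara functor $T$ such that $n_H^GT$ has neither property.
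\end{thm}

\begin{proof}
For a ring $D$ with a group action, let $\FP(D)$ be the fixed point Tambara functor, with levels $D^K$. Let $F=\Q(t_1,t_2,\dots)$ with trivial $H$-action, and put $T=\FP(F)$. Its levels are fields and its restrictions are identities, so it has both properties.

The module of differentials $\Omega=\Omega_{F/\Q}$ has infinite dimension over $F$. Let $U\neq0$ be the kernel of the augmentation $\Q[G/H]\to\Q$, so that $U^G=0$. Form the square-zero extension
\[
D=F\oplus(\Omega\otimes_\Q U),
\]
with $G$ acting through $U$. Its ideal $\Omega\otimes_\Q U$ is not finitely generated, and $D$ is not a finite module over $D^G=F$.

The vector $u=[G:H]\,eH-\sum_{gH\in G/H}gH$ is fixed by $H$. Its translates span $U$ and sum to zero. The $H$-equivariant ring map $F\to D$ given by $a\mapsto a+da\otimes u$ induces, by adjunction, a morphism $n_H^GT\to\FP(D)$. Its image at $G/e$ is a $G$-stable subring containing every $a+da\otimes u$. Summing over $G$ shows that this subring contains $F$. It then contains every $da\otimes gu$, and so equals $D$.

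Thus $(n_H^GT)(G/e)$ surjects onto $D$, while $(n_H^GT)(G/G)$ maps into $D^G$. The ring $(n_H^GT)(G/e)$ is therefore neither Noetherian nor finite over $(n_H^GT)(G/G)$.
\end{proof}

\end{document}
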